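# Through strings and the Birman–Wenzl algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Birman–Wenzl algebra is filtered by ideals, spanned by the tangles that can be squeezed through a given number of points. We show that this filtration finds the true number of through strings of any tangle stacked from one-bridge pieces. It follows that the two-variable Kauffman skein of the solid torus detects the wrapping number of the corresponding links. The Kauffman bracket does not detect wrapping number in general. The proof uses the positivity of the Lawrence–Krammer module, and survives any specialisation of z to a non-zero real number.

## 1 Introduction

The algebra BW_n of Birman and Wenzl [BW] is isomorphic to Kauffman's tangle algebra MT_n. The proof written up by Morton [M], from joint work with Wassermann, proceeds along a chain of ideals MT_n^(k), spanned by the tangles of rank at most k. It is natural to ask whether the chain is geometrically faithful. If a tangle lies in MT_n^(k), must it have rank at most k?

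For closed diagrams in an annulus, with the bracket in place of the two-variable skein, this is the wrapping number conjecture of Hoste and Przytycki [HP]. Ren [R] has recently disproved that conjecture, by means of a cancellation in the Temperley–Lieb module with a single cup.

In the two-variable theory the module with a single cup is the Lawrence–Krammer representation, whose faithfulness was proved by Bigelow [B] and Krammer [K]. We show that in this module the pairing of a cap with a cup never vanishes by accident. Call a (k,k)-tangle *one-bridge* if it consists of one cap, a braid on k+2 strings, and one cup.

**Theorem 1.1** *Let S be a product of braids and one-bridge (k,k)-tangles, with k ≥ 1.*

(1) *If S has rank k, then S does not lie in MT_k^(k−2).*

(2) *If the closure of S in the solid torus has wrapping number k, then its Kauffman skein class is not a linear combination of links of smaller wrapping number.*

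*Both statements remain true when z is given any non-zero real value.*

This falls short of the general question, which we do not settle for tangles that need two or more extra pairs of strings at once. We also keep λ as an indeterminate. We have not been able to specialise both parameters to algebraic units, which would show that all braid groups are linear over the integers.

The closest earlier result is Bigelow's Key Lemma [B]. It shows by a geometric count that the pairing of a fork with a noodle detects their intersection. We need to pair two arcs that both end at punctures, and we argue algebraically. The positivity that we use, and the passage to t = 0, are Krammer's.

In section 2 we fix the notation for tangles. In section 3 we express a character of a one-bridge tangle as a matrix coefficient of Krammer's representation. Section 4 determines when this coefficient vanishes. In section 5 we prove Theorem 1.1, and show also that a tangle with a single cup is determined by its skein class.

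## 2 Tangles

### 2.1 The algebra and its ideals

We follow the conventions of [M]. The coefficient ring is

Λ = **Z**[λ^{±1}, z, δ] / ⟨λ^{−1} − λ − z(δ−1)⟩,

and the generators satisfy g_i − g_i^{−1} = z(1 − e_i) and g_i e_i = λe_i. We identify BW_n with MT_n by the main theorem of [M].

An (m,n)-tangle has m end points at the top and n at the bottom. The product ST has S above T.

**Definition.** The *rank* of a tangle is the least k for which it is ambient isotopic to a product AB in which A and B meet in k points. The ideal MT_n^(k) is spanned by the (n,n)-tangles of rank at most k.

**Notation.** Fix a real number z ≠ 0, and write z = r − r^{−1} with r real and |r| > 1. We extend coefficients to the field F = **R**((λ)), in which δ = 1 + (λ^{−1} − λ)/z is non-zero. A linear relation over Λ persists over F, so it is enough to prove Theorem 1.1 over F.

The defining relations show that

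χ(g_i) = r, χ(e_i) = 0

defines a homomorphism χ: MT_k → F. It vanishes on MT_k^(k−2), which is the ideal generated by the e_i.

### 2.2 One-bridge tangles

Put n = k+2. Let U be the (n,k)-tangle with k vertical strings and a cup joining the last two top points. Let U* be its reflection in a horizontal line. Then

UU* = e_{n−1}, U*U = δ.

**Definition.** A *one-bridge tangle* is a (k,k)-tangle of the form T(β) = U*βU, with β in the braid group B_n.

Regard B_n as the mapping class group of a disc with n marked points. Write σ = σ_{n−1}, and let a be the segment joining the last two points. Then σ is the half twist about a, and βσβ^{−1} is the half twist about an arc which we call βa.

**Lemma 2.1** *If a and βa can be made disjoint, end points included, then T(β) has rank at most k−2.*

*Proof.* Slide the cup up through β. It arrives as a shallow cup along βa, directly below a shallow cap along a, with a braid on the other k strings beneath it. The two arcs are disjoint, so the cup can be raised above the cap. A level between them then meets the tangle in k−2 points. □

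## 3 The Lawrence–Krammer module

### 3.1 The representation

Put

q = r^{−2}, t = λr³,

so that 0 < q < 1 and F = **R**((t)). Let V have basis x_{ij}, for 1 ≤ i < j ≤ n. Krammer [K] defines an action of B_n on V by

- σ_m x_{m,m+1} = tq² x_{m,m+1},
- σ_m x_{im} = (1−q)x_{im} + q x_{i,m+1} for i < m,
- σ_m x_{i,m+1} = x_{im} + tq^{m−i+1}(q−1) x_{m,m+1} for i < m,
- σ_m x_{mj} = tq(q−1) x_{m,m+1} + q x_{m+1,j} for m+1 < j,
- σ_m x_{m+1,j} = x_{mj} + (1−q) x_{m+1,j} for m+1 < j,
- σ_m x_{ij} = x_{ij} + tq^{m−i}(q−1)² x_{m,m+1} for i < m < m+1 < j,
- σ_m x_{ij} = x_{ij} for j < m or m+1 < i.

A positive braid thus acts by a matrix of polynomials in t, whose constant terms are non-negative.

Write Δ for Garside's half twist and e(β) for the exponent sum of β. We quote three results.

**(K1)** [K] The braid Δ acts as t times an invertible real matrix, and Δ² acts as the scalar t²q^{2n}.

**(K2)** [K] The matrix of a positive braid y vanishes at t = 0 if and only if y = y′Δ with y′ positive. In particular the representation is faithful.

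**(Z)** (Zinno [Z]) The assignment g_i ↦ rσ_i makes V a BW_n-module.

The parameters in (Z) are matched by the eigenvalues. The operator σ_i satisfies

(σ_i − 1)(σ_i + q)(σ_i − tq²) = 0,

and multiplying the three roots by r gives r, −r^{−1} and λ.

Write x = x_{n−1,n}, so that σx = tq²x. Modulo x the matrix of σ does not involve t. Hence x spans the tq²-eigenspace of σ. Let π be the projection onto this eigenspace along the other two. The skein relation shows that e_{n−1} acts as δπ.

The differences of 1, −q and tq² are units in **R**[[t]]. All three eigenprojections of σ therefore have entries in **R**[[t]].

### 3.2 The character of a one-bridge tangle

**Proposition 3.1** *For every β ∈ B_n,*

χ(T(β)) x = δ r^{e(β)} πβx.

*Proof.* Regard MT_k as a subalgebra of MT_n by adding two strings on the right. The braids σ_1, …, σ_{k−1} fix x, so MT_k acts on x through χ. As tangles,

e_{n−1} β e_{n−1} = U T(β) U* = T(β) e_{n−1}.

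Apply both sides to x. This gives δ² r^{e(β)} πβx = δ χ(T(β)) x, and we divide by δ. □

## 4 Vanishing of the pairing

Throughout this section n ≥ 3.

**Definition.** Write a non-zero vector w ∈ V as t^v c plus terms of higher order in t, where c is a non-zero real vector. We call v = val(w) the *valuation* of w, and c its *leading coefficient*. We set val(0) = ∞.

The first lemma is a form of (K2) for a single vector.

**Lemma 4.1** *Let y be a positive braid. If val(yx) > 0 then y = y′σ with y′ positive.*

*Proof.* The braid s = σ^{−1}Δ is positive. Its matrix is the product of tσ^{−1} and t^{−1}Δ. The second factor is an invertible real matrix, by (K1). Expanding the first factor in the eigenprojections of σ shows that at t = 0 it agrees with q^{−2}π. So at t = 0 the image of s is spanned by x.

If val(yx) > 0, the matrix of ys therefore vanishes at t = 0. By (K2) we have yσ^{−1}Δ = y′Δ with y′ positive, and so y = y′σ. □

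**Corollary 4.2**

(1) *Every positive braid y can be written as y′σ^j with y′ positive and j = val(yx).*

(2) *For every braid g, the leading coefficient of gx has no negative entry.*

*Proof.* Write y = y′σ^j with y′ positive and j as large as possible. Then val(y′x) = 0 by Lemma 4.1, and yx = (tq²)^j y′x. This proves (1).

It also proves (2) for positive braids, since the constant term of y′ is a non-negative matrix. Any braid becomes positive on multiplication by a power of Δ². By (K1) this multiplies leading coefficients by a positive number. □

**Lemma 4.3** *If βx is a scalar multiple of x, then βa = a.*

*Proof.* Multiplying by a power of Δ², we may take β to be positive. Put v = val(βx). For every M ≥ 0 we have val(σ^M βx) = M + v. By Corollary 4.2 (1),

σ^M β = y_M σ^{M+v}

with y_M positive. The length of y_M is e(β) − v, which does not depend on M.

There are only finitely many positive braids of that length, so y_M = y_{M′} for some M ≠ M′. Hence β commutes with a non-zero power of σ². Now σ² is the Dehn twist about the boundary of a small disc around a. A mapping class that commutes with a non-zero power of a Dehn twist preserves the twisting curve [FM]. So β preserves this disc, and hence the arc a. □

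**Theorem 4.4** *If πβx = 0, then a and βa can be made disjoint.*

*Proof.* Put w = βx. By hypothesis

w = w_1 + w_2, where σw_1 = w_1 and σw_2 = −qw_2.

We first show that w_2 = 0. Suppose that it is not.

Let g be any braid. For every N the vector

gσ^{−N}βx = gw_1 + (−q)^{−N} gw_2

has a non-negative leading coefficient, by Corollary 4.2 (2).

Suppose that val(gw_2) ≤ val(gw_1), and put v = val(gw_2). The coefficient of t^v in this vector is c_1 + (−q)^{−N}c_2, where c_1 and c_2 are real vectors independent of N, and c_2 ≠ 0. There are no terms of lower order. Since 0 < q < 1, this coefficient has a negative entry for all large N of one parity, which is impossible. Therefore

val(gw_2) > val(gw_1) = val(gw) for every braid g. (∗)

Apply (∗) with g = σ^M β^{−1}, and put u = β^{−1}w_2. Since gw = σ^M x has valuation M, we get

val(σ^M u) > M for all M.

Let u′ be the component of u in the eigenspace of σ for 1, or in that for −q. The eigenprojections do not lower valuations, so

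val(u′) = val(σ^M u′) > M for all M.

Thus both these components vanish, and u is a multiple of x. So w_2 is a non-zero multiple of w. Then w lies in the (−q)-eigenspace, and so w = w_2. This contradicts (∗) with g = 1.

We conclude that σw = w, that is, β^{−1}σβ fixes x. By Lemma 4.3 it preserves a, and so σ preserves the arc βa.

Let C and C′ be the boundaries of small discs around a and βa. The Dehn twist σ² about C preserves C′, so C and C′ can be made disjoint [FM]. Each bounds a disc containing exactly two marked points. Hence either the two discs are disjoint, or C and C′ are parallel.

In the parallel case βa = a, so β commutes with σ. Then σw = tq²w, contrary to σw = w. The discs, and so the arcs, are therefore disjoint. □

**Corollary 4.5** *A one-bridge (k,k)-tangle T, with k ≥ 1, has rank k if and only if χ(T) ≠ 0.*

*Proof.* A tangle of smaller rank lies in MT_k^(k−2), where χ vanishes. Conversely, if χ(T(β)) = 0 then πβx = 0 by Proposition 3.1. Theorem 4.4 and Lemma 2.1 then show that the rank is at most k−2. □

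**Remark.** The analogue of Theorem 4.4 for the Burau representation is false. Long and Paton [LP] found intersecting arcs with zero Burau pairing. What fails there is Corollary 4.2 (2).

## 5 Rank and wrapping number

### 5.1 Rank

*Proof of Theorem 1.1 (1).* If S has rank k then so does each of its factors. The value of χ on a braid is a power of r. Its value on each one-bridge factor is non-zero, by Corollary 4.5. So χ(S) ≠ 0, and S is not in MT_k^(k−2). □

The result carries over to the lower ideals in the chain.

**Corollary 5.1** *Let T = ASB be an (m,m)-tangle, where S is as in Theorem 1.1, the (m,k)-tangle A is a product of braids and cups, and the (k,m)-tangle B is a product of braids and caps. If T has rank k, then T is not in MT_m^(k−2).*

*Proof.* Since U*U = δ, there are tangles A′ and B′ for which A′A and BB′ are powers of δ. If T lay in MT_m^(k−2), then A′TB′ would lie in MT_k^(k−2). This element is a non-zero multiple of S. But S has rank k because T does, contradicting Theorem 1.1 (1). □

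### 5.2 Wrapping number

The *wrapping number* of a link in the solid torus is the least number of points in which it meets a meridian disc. Write 𝒟 for Kauffman's invariant, and ε(X) for the closure of X ∈ MT_k.

We use the following standard facts [BW, W, LR]. They apply here because r is not a root of unity and λ is an indeterminate.

The algebra MT_k is split semisimple. Its simple modules are indexed by the Young diagrams μ with k−2f boxes, f ≥ 0. The trace 𝒟∘ε is a combination of their characters, with all weights non-zero. On the module μ the full twist acts as the scalar λ^{2f} r^{2c(μ)}, where c(μ) is the sum of the contents of the boxes. The character χ belongs to the row with k boxes.

This row has 2c(μ) = k(k−1). For k ≥ 2, every other diagram with at most k boxes has smaller c(μ).

*Proof of Theorem 1.1 (2).* For k = 1 the statement follows from the grading of the skein by homology modulo 2. So let k ≥ 2.

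For a framed link L in the solid torus, let 𝒟_j(L) be Kauffman's invariant of the link obtained by giving the standard solid torus j full twists. Each 𝒟_j is a linear function on the skein of the solid torus.

If L is the closure of X ∈ MT_m, then 𝒟_j(L) differs from 𝒟(ε(XΔ^{2j})) only by j curls on each string. By the facts above, the function j ↦ 𝒟_j(L) is a linear combination over F of exponentials

j ↦ (λ^p r^{2c(μ)})^j,

where p is an integer and μ has at most m boxes. Distinct exponentials are linearly independent. Since |r| > 1, the base λ^p r^{2c} determines c.

If the closure of S has wrapping number k, then S has rank k. So χ(S) ≠ 0, as in the proof of part (1). Hence an exponential with 2c(μ) = k(k−1) occurs in 𝒟_j(ε(S)) with non-zero coefficient. No such exponential occurs for the closure of an (m,m)-tangle with m < k, nor therefore for any linear combination of such closures. □

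### 5.3 Tangles with one cup

We finish by extending the theorem of Bigelow and Krammer from braids to tangles with a single cup.

**Theorem 5.2** *Let β, β′ ∈ B_{k+2}, with k ≥ 1. The tangles βU and β′U have proportional Kauffman skein classes if and only if they are ambient isotopic.*

*Proof.* Ambient isotopic tangles differ in the skein by a power of λ.

Conversely, suppose that the classes are proportional, and put α = β′^{−1}β. Then αU is a multiple of U, so αe_{n−1} is a multiple of e_{n−1}. Applying this to x shows that αx is a multiple of x. By Lemma 4.3, αa = a.

Sliding the cup through α now shows that αU is ambient isotopic to Uγ, for some γ ∈ B_k. Multiplying on the left by U* shows that γ is a scalar in MT_k. It remains to prove that γ = 1, which is clear for k = 1.

Let k ≥ 2. Applying χ shows that the scalar is r^{e(γ)}. By (Z), applied with k strings, γ then acts as the identity in Krammer's representation of B_k. So γ = 1 by (K2). □
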